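\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak S}
\newcommand{\m}{\mathcal M}
\newcommand{\y}{\mathcal Y}
\newcommand{\ssym}{\mathfrak SSym}
\newcommand{\msym}{\mathcal MSym}
\newcommand{\ysym}{\mathcal YSym}
\newcommand{\CS}{\mathbb S}
\newcommand{\CM}{\mathbb M}
\newcommand{\CY}{\mathbb Y}
\newcommand{\eS}{\mathbf S}
\newcommand{\eM}{\mathbf M}
\newcommand{\eY}{\mathbf Y}
\newcommand{\eF}{\mathbf F}
\newcommand{\calF}{\mathcal F}
\newcommand{\Max}{\mathsf{max}}
\newcommand{\bs}{\backslash}

\title{Hopf algebras on the multiplihedra}
\author{Claude}
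\date{Autonomous unpublished manuscript}
\keywords{multiplihedron, permutahedron, associahedron, Hopf algebra, Hopf module, dendriform algebra}

\begin{document}

\begin{abstract}
Forcey, Lauve, and Sottile built two Hopf modules over the Loday--Ronco algebra on the vertices of the multiplihedra. We show that both come from a free and cofree Hopf algebra on these vertices, which lies between the Malvenuto--Reutenauer and Loday--Ronco algebras. This holds over the integers and extends to a differential graded Hopf algebra on all faces. A Hopf algebra in this position can have nonnegative structure constants in the monomial basis, but not in the fundamental basis.
\end{abstract}

\maketitle

\section*{Introduction}

Malvenuto and Reutenauer~\cite{MR} defined a Hopf algebra $\ssym$ on the vertices of the permutahedra $\s_n$, and Loday and Ronco~\cite{LR} defined a Hopf algebra $\ysym$ on the vertices of the associahedra $\y_n$. The two are joined by a surjective morphism $\tau\colon\ssym\to\ysym$. Chapoton~\cite{Cha} extended both to differential graded (dg) Hopf algebras on all faces. Stasheff's multiplihedra $\m_n$~\cite{Sta,For} lie between these two families of polytopes, and the cellular surjections $\s_n\to\m_n\to\y_n$ (see~\cite{SU}) factor $\tau$ into linear maps
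\[
  \ssym\ \xrightarrow{\ \beta\ }\ \msym\ \xrightarrow{\ \phi\ }\ \ysym\,,
\]
where $\msym$ is spanned by the vertices of the multiplihedra.

Forcey, Lauve, and Sottile~\cite{FLS} observed that $\beta$ does not make $\msym$ a Hopf algebra. They showed that it does induce a product and a coaction $\rho$ of $\ysym$, and their main results are $\ysym$--Hopf module structures on $\msym$ and on its positive part $\msym_+$. They later obtained one-sided Hopf algebras on the vertices of the multiplihedra~\cite{FLS2}, which Berry, Forcey, Ronco, and Showers~\cite{BFRS} extended to all faces. Those algebras have a unit on one side only. They also place $\m_n$ in degree $n-1$, and so do not give a factorization of $\tau$ as above.

We show that $\msym$ is a Hopf algebra after all. Our main result, Theorem~\ref{thm:main}, holds over $\Z$ and concerns all faces. It states that the cellular chains of the multiplihedra form a free and cofree dg Hopf algebra which is a retract of that of the permutahedra, and of which that of the associahedra is in turn a retract. The projection to the associahedra is the geometric map $\phi$, the coproduct lifts $\rho$, and the product agrees with that of~\cite{FLS} whenever one factor comes from the associahedra. Both Hopf modules of~\cite{FLS} are obtained from this Hopf algebra by restriction (Corollary~\ref{cor:modules}). The proof uses the algebra in Section~\ref{sec:data} and two inequalities between the face numbers of the three families, proved in Section~\ref{sec:faces}.

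One would like more: to keep the product of~\cite{FLS} unchanged, or to have structure constants that count something. Section~\ref{sec:positive} settles both questions. That product is not part of any bialgebra structure, over any field. If $\phi$ is to be a morphism, then the structure constants cannot all be nonnegative in the fundamental basis. They can be in the monomial basis: we give a second factorization of $\tau$ through a Hopf algebra on $\msym$ lifting $\rho$, in which the coproduct is deconcatenation and the product counts order ideals. Both of our constructions involve choices, and we do not claim that either is canonical.

\section{Basic Algebraic Data}\label{sec:data}

We recall the structures on vertices, and then collect what we need about dendriform algebras and Hopf modules. Coefficients lie in $\Z$ unless we say otherwise.

\subsection{$\ssym$, $\msym$, and $\ysym$}\label{sec:vertices}

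Write a permutation as a word $w=w_1\dotsb w_n$. The root of the planar binary tree $\tau(w)$ is the largest letter of $w$, and its two subtrees are built in the same way from the words on either side of that letter. The vertices of $\m_n$ are the \emph{bi-leveled trees}
\[
  \beta(w)\ :=\ \bigl(\tau(w);\{i\mid w_i\geq w_1\}\bigr)\,,
\]
and $\phi$ forgets the second entry. Permutations carry the weak order, which is inclusion of the sets $\{(i,j)\mid i<j,\ w_i>w_j\}$. Trees carry the Tamari order, and $(t;\mathsf T)\leq(t';\mathsf T')$ if $t\leq t'$ and $\mathsf T\supseteq\mathsf T'$. Each of $\ssym$, $\msym$, $\ysym$ has a \emph{fundamental basis} $F_a$ indexed by vertices, with $F_\emptyset=1$ in degree $0$, and a \emph{monomial basis} defined by $F_a=\sum_{b\geq a}M_b$.

The product $F_u\cdot F_v$ in $\ssym$ is the sum over all shuffles of $u$ and $v$, after the letters of $v$ are raised above those of $u$. The coproduct cuts a word into a prefix and a suffix. We always identify a subword with its pattern. These operations descend to $\ysym$. The product also descends to $\msym$, and the coaction $\rho$ is defined by $\rho\beta=(\beta\otimes\tau)\Delta$.

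Let $u\bs v$ be the concatenation of $u$ and $v$ with the letters of $u$ raised above those of $v$, and let $u\oplus v$ be the concatenation with those of $v$ raised above those of $u$. Let $\Max(t)$ be the unique $132$-avoiding permutation with tree $t$. If $b$ is a tree or a nonempty bi-leveled tree, then $b\bs t$ is obtained by grafting the tree $t$ to the rightmost leaf of $b$. For the empty bi-leveled tree, set $\emptyset\bs t:=\beta(\Max(t))$. We have $\Max(t\bs t')=\Max(t)\bs\Max(t')$.

\begin{prop}[{\cite{AS1,AS2} and \cite[Sections 3.4 and 4.2]{FLS}}]\label{prop:known}\
\begin{enumerate}
\item[$(i)$] For a permutation $w$, we have $\Delta M_w=\sum_{w=u\bs v}M_u\otimes M_v$. Also $\tau(M_{\Max(t)})=M_t$, and $\tau(M_w)=0$ if $w$ contains the pattern $132$.
\item[$(ii)$] There is a set $\mathcal B'\ni\emptyset$ of bi-leveled trees such that every bi-leveled tree is uniquely $b\bs t$ with $b\in\mathcal B'$, and then
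$\rho(M_{b\bs t})=\sum_{t=t'\bs t''}M_{b\bs t'}\otimes M_{t''}$.
\end{enumerate}
\end{prop}

The Hopf module $\msym$ of~\cite{FLS} has coaction $\rho$. Its action is defined by identifying $M_{b\bs t}$ with $b\otimes M_t$ and multiplying in the second factor. The Hopf module $\msym_+$ has coaction $\rho_+(x):=\rho(x)-1\otimes\phi(x)$. Its action sends $F_{\beta(u)}\otimes F_{\tau(v)}$ to the sum of the $F_{\beta(w)}$ over those shuffles $w$ in $F_u\cdot F_v$ that begin with $u_1$.

\subsection{Dendriform Hopf algebras}\label{sec:dend}

A \emph{complex} will be an abelian group with two nonnegative gradings, \emph{degree} and \emph{dimension}, which is free of finite rank in each degree. Its differential $\partial$ preserves degree and lowers dimension by one. Its \emph{enumerating series} records ranks, with $q$ marking degree and $z$ marking dimension. Tensor products obey the Koszul sign rule for dimension. The words \emph{free} and \emph{cofree} disregard $\partial$. An acyclic complex is a direct sum of complexes $\Z\xrightarrow{\sim}\Z$. It is therefore contractible and determined by its enumerating series, and every surjection onto it splits.

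A \emph{dendriform algebra}~\cite{Lod} is a connected algebra $C=\Z\oplus C_+$ with a $C$-bimodule structure $a\succ x\prec b$ on $C_+$ such that $xy=x\prec y+x\succ y$ for $x,y\in C_+$. Here $C_+$ is the part of positive degree. We call $C$ a \emph{dendriform Hopf algebra} if it is also a dg Hopf algebra, $\prec$ and $\succ$ are chain maps, and $\Delta_+(x):=\Delta(x)-1\otimes x$ satisfies
\begin{equation}\label{eq:dendHopf}
  \Delta_+(a\succ x\prec b)\ =\ \Delta(a)\succ\Delta_+(x)\prec\Delta(b)\,.
\end{equation}
On the right, $\succ$ and $\prec$ are used in the first tensor factor and the ordinary product in the second. By~\eqref{eq:dendHopf} and induction, a dendriform subalgebra generated by primitive elements is closed under $\Delta$, and a dendriform map sending these generators to primitive elements commutes with $\Delta$.

We use the fundamental theorem of Hopf modules~\cite[Theorem 1.9.4]{Mon}, whose proof applies unchanged to complexes. If $L$ is a right Hopf module over a Hopf algebra $C$ with antipode $S$, then $e(x):=\sum x_{(0)}\cdot S(x_{(1)})$ projects $L$ onto its coinvariants $L^{\rm co}$, and the action $L^{\rm co}\otimes C\to L$ is an isomorphism. The next two lemmas go back to Ronco~\cite{Ron} and to Loday and Ronco~\cite{Lod,LR}. We give proofs because we need them over $\Z$.

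\begin{lemma}\label{lem:cofree}
A dendriform Hopf algebra $C$ is a cofree coalgebra. There is a projection $e$ of $C_+$ onto the primitive elements which commutes with $\partial$ and with morphisms, and satisfies $e(x)-x\in C_+\prec C_+$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dendHopf}, $(C_+,\prec,\Delta_+)$ is a Hopf module, and its coinvariants are the primitive elements $P$. This gives $e$ and an isomorphism $P\otimes C\to C_+$. Iterating, the map $p_1\otimes\dotsb\otimes p_k\mapsto p_1\prec(p_2\prec(\dotsb\prec p_k))$ is a bijection $\bigoplus_kP^{\otimes k}\to C$. By~\eqref{eq:dendHopf} it carries deconcatenation to $\Delta$.
\end{proof}

\begin{lemma}\label{lem:free}
A dendriform algebra $C$ is the free dendriform algebra on $V\subset C_+$ if and only if $a\otimes v\otimes b\mapsto a\succ v\prec b$ is a bijection $C\otimes V\otimes C\to C_+$. In that case $C$ is the free associative algebra on $U:=V\prec C$.
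\end{lemma}

\begin{proof}
The free dendriform algebra has a basis of binary trees with nodes labeled by a basis of $V$, where the tree with root $v$ and subtrees $a,b$ is $a\succ v\prec b$~\cite{Lod}. So it has the stated property. If $C$ has this property too, then the map to $C$ from the free dendriform algebra on $V$ is bijective, by induction on degree.

Now $c\otimes u\mapsto c\succ u$ is a bijection $C\otimes U\to C_+$. If $c\in C_+$, write $c=\sum a\succ u'$ with $u'\in U$ and $\deg a<\deg c$. Then $cu=c\succ u+\sum a\succ(u'\prec u)$, and $u'\prec u\in U$. By triangularity, multiplication $C\otimes U\to C_+$ is also a bijection.
\end{proof}

Thus if a free dendriform algebra $C$ has enumerating series $f$, then its generators have enumerating series
\[
  D(f)\ :=\ (f-1)/f^2\,,
\]
and $D(f)$ determines $f$. Any homogeneous lift of $Q(C):=C_+/(C_+\prec C_++C_+\succ C_+)$ generates $C$, by induction on degree, and does so freely, by comparing ranks.

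\subsection{Two-sided Hopf modules}\label{sec:twosided}

Let $A$ be a connected dg Hopf algebra. For an $A$-bimodule $L$, set $\overline L:=L/(A_+L+LA_+)$. We call $L$ \emph{free} if it has the form $A\otimes W\otimes A$. As above, any homogeneous lift of $\overline L$ then generates $L$ freely. In particular, a direct summand of a free bimodule is free. A \emph{two-sided Hopf module} is a dg bimodule $L$ with a dg coaction $L\to L\otimes A$ that is a bimodule map for the diagonal actions.

\begin{lemma}\label{lem:rigid}
A two-sided Hopf module $L$ which is acyclic and is free as a bimodule is determined up to isomorphism by its enumerating series.
\end{lemma}

\begin{proof}
Since $L=L^{\rm co}A$, the chain map $L^{\rm co}\to\overline L$ is surjective. Suppose that $\overline L$ is acyclic in degrees less than $n$, and lift this part of $\overline L$ to a subcomplex $W\subset L^{\rm co}$. The chain map $A\otimes W\otimes A\to L$ is injective, and its cokernel in degree $n$ is $\overline L_n$. Its source is contractible and its target is acyclic, so $\overline L_n$ is acyclic.

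By induction, $L\simeq A\otimes W\otimes A$ for an acyclic complex $W$ of coinvariants. Both actions and the coaction are then determined by $W$, and $W$ is determined by its enumerating series, hence by that of $L$.
\end{proof}

\section{The Faces of the Multiplihedra}\label{sec:faces}

We extend the operations of Section~\ref{sec:vertices} to cellular chains, and then compare the face numbers of the three families of polytopes.

\subsection{Packed words and marked trees}\label{sec:marked}

Let $\s_n\subset\mathbb R^n$ be the convex hull of the permutations. For the other polytopes we use the Minkowski sums
\[
  \y_n\ :=\ \sum_{i<j}\mathrm{conv}\{e_i,e_{i+1},\dotsc,e_j\}
  \qquad\text{and}\qquad
  \m_n\ :=\ \y_n+\sum_{j>1}\mathrm{conv}\{e_1,e_j\}\,.
\]
The first is Loday's associahedron~\cite{Pos}. The second has the normal fan of the multiplihedron as realized in~\cite{AD,CP}.

A \emph{packed word} $w=w_1\dotsb w_n$ is a word whose set of letters is $\{1,\dotsc,k\}$ for some $k$. Its \emph{levels} are the sets of positions of these letters. Viewed as a linear functional, $w$ attains its maximum on a face of each of $\s_n$, $\m_n$, $\y_n$. We denote these faces by $w$, $\beta(w)$, $\tau(w)$, and all faces arise in this way. The face $w$ is a product of permutahedra, one for each level. It is parallel to the space $T_w$ of vectors whose coordinates sum to zero on each level. Call $w$ \emph{$\tau$-degenerate} if $\dim\tau(w)<\dim w$, and likewise for $\beta$. The Minkowski sums give the following descriptions.
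\begin{enumerate}
\item[(a)] We have $\tau(w)=\tau(w')$ if and only if, on every interval of positions, $w$ and $w'$ attain their maxima at the same positions. For $\beta(w)=\beta(w')$ it is further required that $w_j-w_1$ and $w'_j-w'_1$ have the same sign for every $j$.
\item[(b)] The word $w$ is $\tau$-degenerate if and only if $w_i=w_k<w_j$ for some $i<j<k$. It is $\beta$-degenerate if and only if this happens with $w_i\neq w_1$.
\end{enumerate}

The face $\tau(w)$ is encoded by a planar tree with $n+1$ leaves. The occurrences of the largest letter form the root, and the words into which they cut $w$ give the subtrees. The face $\beta(w)$ is encoded by the tree of $w_2\dotsb w_n$, with each node marked $-$, $0$, or $+$ according as its letter is less than, equal to, or greater than $w_1$. The only constraint on such a \emph{marked tree} is that a node whose parent is marked $-$ or $0$ is marked $-$. These are the painted trees of~\cite{For}.

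\subsection{Cellular chains}\label{sec:chains}

Let $\CS$, $\CM$, and $\CY$ be the complexes which are $\Z$ in degree $0$ and the cellular chains of $\s_n$, $\m_n$, and $\y_n$ in degree $n>0$. Their parts of dimension $0$ are $\ssym$, $\msym$, and $\ysym$. The normal fan of $\s_n$ refines that of $\m_n$, which refines that of $\y_n$. Subdivision of cones therefore dualizes to surjective chain maps
\[
  \CS\ \xrightarrow{\ \beta\ }\ \CM\ \xrightarrow{\ \phi\ }\ \CY\,,\qquad \tau=\phi\beta\,.
\]
An oriented face goes to $0$ if the corresponding face has smaller dimension. Otherwise it goes to that face, which is parallel to it, with the same orientation. As polytopes are contractible, these maps have acyclic kernels.

We define operations on $\CS$ as for permutations. If $w$ is a shuffle of $u$ with the raised word $v$, then $T_w=T_u\oplus T_v$, so orientations of $u$ and $v$ orient $w$. Let $u\cdot v$ be the sum of these oriented shuffles. Let $u\prec v$ and $u\succ v$ be the sums of those that begin with a letter of $u$ and of $v$, respectively. A cut $w=w'w''$ is \emph{admissible} if $w'$ and $w''$ have no common letter. Then $T_w=T_{w'}\oplus T_{w''}$, and $\Delta(w)$ is the sum of the terms $w'\otimes w''$ over the admissible cuts, oriented compatibly with $w$. Up to duality and conventions, the dg Hopf algebras $\CS$ and $\CY$ below are Chapoton's~\cite{Cha}.

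\begin{prop}\label{prop:chains}
The complex $\CS$ is a dendriform Hopf algebra, and $\CY$ is a quotient dendriform Hopf algebra under $\tau$. The formulas
\[
  \tau(a)\succ\beta(x)\prec\tau(b)\ =\ \beta(a\succ x\prec b)
  \qquad\text{and}\qquad \rho\beta\ =\ (\beta\otimes\tau)\Delta
\]
define a dg $\CY$-bimodule structure on $\CM_+$ and a dg $\CY$-comodule structure on $\CM$.
\end{prop}

\begin{proof}
A cut of a shuffle is admissible exactly when the cuts it induces on the factors are. So the identities not involving $\partial$ hold term by term, as for permutations, with the Koszul signs coming from reordering direct sums. A shuffle of $u$ and $v$ is, as a face, a translate of $u\times v$, and its facets are the corresponding shuffles of a facet of one factor with the other factor. Thus $\prec$ and $\succ$ are chain maps.

The same argument shows that $\Delta\partial(w)$ and $\partial\Delta(w)$ agree at each admissible cut of $w$. A facet of $w$ arises by splitting one level in two. So an inadmissible cut of $w$ is admissible for a facet only if it divides exactly one level and the facet splits that level in the same way. There are then two such facets. They are parallel, lie on opposite sides of $w$, and have the same prefix and suffix, so their contributions cancel. Thus $\Delta$ is a chain map.

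The kernel of $\tau$ is spanned by the $\tau$-degenerate words and by the differences $w-w'$ of words with the same levels, the same orientation, and the same face of $\y_n$. The kernel of $\beta$ has the analogous description. The maximum of a shuffle of $u$ and $v$ on an interval is attained among the letters of $v$ if there are any, and among those of $u$ otherwise. Hence by (a), for a fixed way of shuffling, the face of the associahedron depends only on $\tau(u)$ and $\tau(v)$. The face of the multiplihedron depends only on $\beta$ of the factor supplying the first letter and $\tau$ of the other. By (b), the shuffle is degenerate if one of its factors is degenerate in the corresponding sense. So the products descend.

Likewise, (a) shows that $\tau(w)$ determines $\tau(w')$ and $\tau(w'')$ for each cut $w=w'w''$, and that $\beta(w)$ determines $\beta(w')$. The three letters in (b) lie on one side of any admissible cut. So $\Delta$ descends to $\CY$, and $\rho$ is well defined.
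\end{proof}

It follows that $\CM$ is a dg algebra with
\begin{equation}\label{eq:oldproduct}
  x\cdot y\ =\ x\prec\phi(y)+\phi(x)\succ y\qquad(x,y\in\CM_+)\,,
\end{equation}
and that $\beta$, $\phi$, and $\rho$ are algebra maps. In dimension $0$, this is the product of~\cite{FLS}, and $\prec$ is their action on $\msym_+$.

\subsection{Face enumeration}\label{sec:enum}

Let $\eS$, $\eM$, $\eY$ be the enumerating series of $\CS$, $\CM$, $\CY$, and set $s:=1+z$. Inequalities between series are coefficientwise.

\begin{theorem}\label{thm:enum}
Each of $D(\eM)-D(\eY)$ and $D(\eS)-D(\eM)$ is $1+z$ times a series in $q,z$ with nonnegative integer coefficients.
\end{theorem}

For example, at $z=0$ we have $D(\eY)=q$,
\[
  D(\eM)=q+q^3+3q^4+11q^5+\dotsb\,,\qquad D(\eS)=q+q^3+6q^4+39q^5+\dotsb\,.
\]

\begin{proof}
Set $x:=q\eY$ and $m:=\eM-1$, which count trees and marked trees by their leaves. A node with $r$ children contributes $r-2$ to the dimension, unless it is marked $0$, when it contributes $r-1$. Decomposing at the root gives
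\begin{equation}\label{eq:xm}
  x\ =\ q+\frac{x^2}{1-zx}\,,\qquad m\ =\ \frac{x}{1-zx}+\frac{m^2}{1-zm}\,.
\end{equation}
In terms of the nonnegative series $\xi:=x/(1-zx)$ and $\zeta:=m/(1-zm)$, these read $x=q+x\xi$ and $m=\xi+m\zeta$. As $\xi=x+zx\xi$ and $\zeta=m+zm\zeta$, we obtain
\begin{equation}\label{eq:four}
  x=\frac{q}{1-\xi}\,,\qquad \xi=\frac{q}{1-sx}\,,\qquad
  m=\frac{\xi}{1-\zeta}\,,\qquad \zeta=\frac{\xi}{1-sm}\,.
\end{equation}
In particular $\xi=1-1/\eY$ and $\zeta-\xi=sm\zeta\geq0$. Put
\[
  g\ :=\ 1-\frac1\eM\ =\ \frac{m}{1+m}\ =\ \frac{\xi}{1-sm\zeta}\ \geq\ 0\,.
\]

\emph{The first difference.} We have $D(\eY)=\xi(1-\xi)$ and $D(\eM)=g(1-g)$, with difference $(g-\xi)(1-g-\xi)$. Now $g-\xi=sgm\zeta$. Since $(1-\zeta)(1-sm)=1-\xi-sm$ and $m-g=mg$, we also have $1-g-\xi=(1-\zeta)(1-sm)+m(z+g)$. By~\eqref{eq:four},
\[
  D(\eM)-D(\eY)\ =\ s\,g\,\bigl(\xi^2+m^2\zeta(z+g)\bigr)\,.
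\]

\emph{The second difference.} The coefficient of $q^n$ in $\eS$ is the Eulerian polynomial $\sum_{w\in\s_n}s^{\mathrm{des}(w)}$. By Stieltjes' continued fraction for these polynomials (see~\cite[Section 2]{SZ}),
\[
  \eS=\frac1{1-g_1}\,,\qquad\text{where}\qquad
  g_{2k-1}=\frac{kq}{1-g_{2k}}\quad\text{and}\quad g_{2k}=\frac{ksq}{1-g_{2k+1}}\,.
\]
Comparing numerators shows that $g_{i+2}\geq g_i\geq0$ for all $i$. As $g_4\geq g_2$, we get $g_3\geq2g_1$.

Next we compare $\zeta$ with $g_3$. By~\eqref{eq:four},
\begin{equation}\label{eq:zeta}
  \frac q\zeta\ =\ \frac q\xi\,(1-sm)\ =\ 1-\frac{sq}{1-\xi}-\frac{sq}{1-\zeta}\,.
\end{equation}
Let $\Phi(y):=q/\bigl(1-2sq/(1-y)\bigr)$. This is monotone on nonnegative series divisible by $q$, and the coefficient of $q^n$ in $\Phi(y)$ involves only lower coefficients of $y$. Since $\xi\leq\zeta$, \eqref{eq:zeta} gives $\zeta\leq\Phi(\zeta)$, while $g_3/2=\Phi(g_5)\geq\Phi(g_3/2)$. By induction on degree, $2\zeta\leq g_3$.

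From $1/g=s+1/\zeta$ and~\eqref{eq:zeta}, we have $g=q/(1-sqR)$ and $g_1=q/(1-sqR')$, where
\[
  R\ :=\ \frac1{1-\xi}+\frac1{1-\zeta}-1\qquad\text{and}\qquad R'\ :=\ \frac1{1-g_3}\,.
\]
Here $R-1=\xi/(1-\xi)+\zeta/(1-\zeta)\leq2\zeta R\leq g_3R$, so $B:=1+g_3R-R\geq0$. Moreover,
\[
  g_1-g\ =\ s\,g_1g\,(R'-R)\ =\ s\,g_1g\,BR'
\]
and $R'(1-2g_1)=1+R'(g_3-2g_1)\geq0$. Therefore
\[
  D(\eS)-D(\eM)\ =\ (g_1-g)(1-g_1-g)\ =\ s\,g_1g\,B\cdot R'(1-2g_1)+(s\,g_1g\,BR')^2
\]
has the required form.
\end{proof}

\section{The Hopf Algebra $\CM$}\label{sec:main}

We come to our main result. In its statement, morphisms are those of dg Hopf algebras.

\begin{theorem}\label{thm:main}
The cellular chain complex $\CM$ of the multiplihedra has a product $*$ and a coproduct $\Delta$, defined over $\Z$, with the following properties.
\begin{enumerate}
\item[$(i)$] $\CM$ is a connected dg Hopf algebra, free as an algebra and cofree as a coalgebra.
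\item[$(ii)$] The map $\phi\colon\CM\to\CY$ is a morphism, and $\tau=\phi\pi$ for a morphism $\pi\colon\CS\to\CM$. There are morphisms $\CM\to\CS$ and $\eta\colon\CY\to\CM$ which are sections of $\pi$ and $\phi$.
\item[$(iii)$] $(1\otimes\phi)\Delta=\rho$.
\item[$(iv)$] $x*y=x\cdot y$ whenever $x$ or $y$ lies in $\eta(\CY)$.
\end{enumerate}
The same statements hold for the parts $\ssym$, $\msym$, $\ysym$ of dimension $0$.
\end{theorem}

We will use Theorem~\ref{thm:enum} to find a retract of $\CS$ with enumerating series $\eM$, and Lemma~\ref{lem:rigid} to identify it with $\CM$.

\subsection{Three free bimodules}

Over a field, $\ssym$ is a free dendriform algebra by Foissy~\cite{Foi1}. For packed words, see Novelli and Thibon~\cite{NT} and Burgunder, Curien, and Ronco~\cite{BCR}. The following argument works over $\Z$ and also covers the multiplihedra.

\begin{lemma}\label{lem:bimodules}
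The $\CS$-bimodule $\CS_+$ and the $\CY$-bimodules $\CM_+$ and $\CY_+$ are free. In particular, $\CS$ and $\CY$ are free dendriform algebras.
\end{lemma}

\begin{proof}
Let $a,v,b$ be packed words with $v=v_1v'$ nonempty, raised so that the letters of $a$ lie below those of $v$, and these below those of $b$. The terms of $a\succ v\prec b$ are the shuffles of $a,v,b$ that begin with $v_1$. In each case we single out a leading term, and a set of generators $v$ such that every face is the leading term for exactly one triple of faces. Freeness follows by unitriangularity.

\emph{Permutahedra.} Let $c_i(w)$ be the number of strict left-to-right maxima of $w_i\dotsb w_n$. We claim that $w=v_1\,b\,v'a$ has a lexicographically smaller sequence $(c_2,\dotsc,c_n)$ than any other term $\tilde w$. Let $i$ be the first position where they differ. At this position $w$ has a letter $y$ from $b$, or from $v$ if $b$ is used up, and $\tilde w$ has a smaller letter. For $2\leq j<i$, the left-to-right maxima from position $j$ on are the same letters in both words. Indeed, they come from $b$ alone if $w_j$ is in $b$, and from $v$ alone otherwise. From position $i$ on, the left-to-right maxima of $\tilde w$ include $\tilde w_i$, then $y$, and then all the remaining ones of $w$. So $c_i(\tilde w)>c_i(w)$, as claimed.

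Given a nonempty packed word $w$, let $b$ be the longest prefix of $w_2\dotsb w_n$ whose letters exceed all other letters of $w$. Let $a$ be the longest suffix of $w_2\dotsb w_n$ whose letters are less than all other letters of $w$. Comparison with $w_1$ shows that these are disjoint. Take as generators the words for which both are empty. Then every $w$ is uniquely $v_1\,b\,v'a$ with $v$ a generator.

\emph{Multiplihedra.} By (a), the numbers $c_i(w)$ depend only on $\beta(w)$, so we may use the same leading term. If $a,b$ are not $\tau$-degenerate and $v$ is not $\beta$-degenerate, then $v_1\,b\,v'a$ is not $\beta$-degenerate, by (b). Its marked tree is $\tau(b)\bs\beta(v)\bs\tau(a)$, where $\bs$ again denotes grafting to the rightmost leaf, all nodes of $\tau(b)$ are marked $+$, and all nodes of $\tau(a)$ are marked $-$.

Cutting the internal edges of the rightmost branch writes any marked tree as $p_1\bs\dotsb\bs p_r$ with $r\geq0$. Remove the longest initial run of factors marked entirely $+$ and the longest final run of factors marked entirely $-$. Take as generators the marked trees for which both runs are empty. This gives the required unique factorization.

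\emph{Associahedra.} For a word $w$ of length $n$, let $i$ be largest such that $w_1$ is a maximum of $w_1\dotsb w_i$, and let $k\leq i$ be largest with $w_k=w_1$. These depend only on $\tau(w)$. The generators are the faces with $k=n$. If $v$ represents a generator, the leading term is the concatenation $vab$, which is nondegenerate when $v,a,b$ are. It has $k=\deg v$ and $i=\deg v+\deg a$. Any other term has smaller $i$, or the same $i$ and larger $k$.

The face $\tau(vab)$ determines $i$ and $k$, and hence $\tau(v)$, $\tau(a)$, $\tau(b)$. Conversely, cut a nondegenerate word $w$ after positions $k$ and $i$, and call the pieces $v,a,b$. Then $w_k$ exceeds the letters of $a$, and $w_{i+1}$, if present, exceeds all earlier letters. By (a), $\tau(w)$ is the leading term for this triple.

The last assertion follows from Lemma~\ref{lem:free}.
\end{proof}

\subsection{Splitting the map $\tau$}

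By Lemmas~\ref{lem:cofree} and~\ref{lem:bimodules}, $\CY$ is the free dendriform algebra on a bigraded group $V$ of primitive elements. The next proof adapts the usual lifting arguments for free dg algebras.

\begin{lemma}\label{lem:split}
There is a morphism $j\colon\CY\to\CS$ of dendriform Hopf algebras with $\tau j=1$. There is also an acyclic subcomplex $N\subset\ker\tau$ of primitive elements such that $\CS$ is the free dendriform algebra on $j(V)\oplus N$.
\end{lemma}

\begin{proof}
Let $P$ be the complex of primitive elements in $\ker\tau$. The projection $e$ makes $P$ a direct summand of $\ker\tau$, so $P$ is acyclic.

Order a homogeneous basis of $V$ by degree and then by dimension. Let $v$ be a basis element, and suppose that $j$ has been defined on the dendriform subalgebra generated by the earlier ones. This subalgebra contains the primitive cycle $\partial v$, so $j(\partial v)$ is a primitive cycle. Applying $e$ to any lift of $v$ gives a primitive $p\in\CS$ with $\tau(p)=v$. Then $\partial p-j(\partial v)$ is a cycle in $P$, and so equals $\partial p'$ for some $p'\in P$. Setting $j(v):=p-p'$ extends $j$ compatibly with $\partial$, $\Delta$, and $\tau$.

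We now have $Q(\CS)=Q(\CY)\oplus\overline N$ as complexes, where $\overline N$ is the kernel of the map induced by $\tau$. The chain map $P\to\overline N$ is surjective, for if $x$ represents a class in $\overline N$, then so does $(1-j\tau)e(x)\in P$. Suppose that $\overline N$ is acyclic in degrees less than $n$, and lift this part to a subcomplex $N_{<n}\subset P$. Let $C$ be the dendriform subalgebra generated by $j(V)\oplus N_{<n}$. It is free on these generators and stable under $\partial$, and $\CS_n/C_n\simeq\overline N_n$.

Write $C=j(\CY)\oplus C'$, where $C'$ is spanned by the monomials with at least one factor in $N_{<n}$. Apply a contracting homotopy of $N_{<n}$ to the leftmost such factor, with the Koszul sign. This is well defined, because the dendriform relations do not permute factors. It anticommutes with the action of $\partial$ on the other factors, because $\partial$ preserves both $j(\CY)$ and $N_{<n}$. It therefore contracts $C'$. Since $j$ is a quasi-isomorphism, so is the inclusion $C\subset\CS$, and thus $\overline N_n$ is acyclic. By induction $\overline N$ is acyclic, and we let $N\subset P$ be a lift of it.
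\end{proof}

Set $\eta:=\beta j$ and $K:=\ker\phi$. Then $\eta$ is a section of $\phi$, so that $\CM=\eta(\CY)\oplus K$. By Proposition~\ref{prop:chains}, $\eta$ is a map of dg algebras and of $\CY$-comodules, and it restricts to a bimodule map $\CY_+\to\CM_+$.

\begin{lemma}\label{lem:K}
We have $K\cdot K=0$. With the coaction $\rho$ and the actions $\eta(a)\cdot x\cdot\eta(b)$, the complex $K$ is an acyclic two-sided Hopf module over $\CY$, and it is free as a bimodule.
\end{lemma}

\begin{proof}
By~\eqref{eq:oldproduct}, $K\cdot K=0$ and $\eta(a)\cdot x\cdot\eta(b)=a\succ x\prec b$ for $x\in K$. Thus $K$ is a direct summand of the free bimodule $\CM_+=\eta(\CY_+)\oplus K$, and so it is free. It is a subcomodule because $\phi$ is a comodule map. It is a two-sided Hopf module because $\rho$ is an algebra map and $\rho\eta=(\eta\otimes1)\Delta$. Acyclicity was noted in Section~\ref{sec:chains}.
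\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex $N$ has enumerating series $D(\eS)-D(\eY)$. It is therefore a direct sum of complexes $\Z\xrightarrow{\sim}\Z$, counted by $(D(\eS)-D(\eY))/(1+z)$. By Theorem~\ref{thm:enum} we may divide these summands so that $N=N'\oplus N''$, where $N'$ has enumerating series $D(\eM)-D(\eY)$.

Let $H\subset\CS$ be the dendriform subalgebra generated by $j(V)\oplus N'$. It is a dendriform Hopf subalgebra. Its free generators have enumerating series $D(\eM)$, so its own series is $\eM$. By Lemmas~\ref{lem:cofree} and~\ref{lem:free}, it is a cofree coalgebra and a free algebra. Let $p\colon\CS\to H$ be the dendriform map that fixes $H$ and kills $N''$. Checking on the primitive generators shows that $p$ commutes with $\partial$ and $\Delta$, and that $\tau p=\tau$.

Let $L:=H\cap\ker\tau$, so that $H=j(\CY)\oplus L$. Multiplication by $j(\CY)$ and the coaction $(1\otimes\tau)\Delta$ make $L$ a two-sided Hopf module over $\CY$. It is acyclic, as it is a retract of $\ker\tau$. By Lemma~\ref{lem:free}, $H$ and $j(\CY)$ are the free associative algebras on
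\[
  U\ :=\ (j(V)\oplus N')\prec H\qquad\text{and}\qquad U_0\ :=\ j(V)\prec j(\CY)\,.
\]
The map $j\tau$ projects $U$ onto $U_0$, with some kernel $U_1$, and $L$ is the ideal generated by $U_1$. Hence $L$ is a free bimodule, generated by the words in $U_0$ and $U_1$ that begin and end in $U_1$.

Both $L$ and $K$ have enumerating series $\eM-\eY$. By Lemmas~\ref{lem:rigid} and~\ref{lem:K}, there is an isomorphism $\theta\colon L\to K$ of two-sided Hopf modules. Extend it by $\theta j:=\eta$. Then $\theta\colon H\to\CM$ is an isomorphism of complexes and of $\CY$-comodules, it satisfies $\phi\theta=\tau$, and
\[
  \theta\bigl(j(a)\,x\,j(b)\bigr)\ =\ \eta(a)\cdot\theta(x)\cdot\eta(b)\qquad(a,b\in\CY,\ x\in H)\,.
\]
Transport the Hopf algebra structure of $H$ along $\theta$, and set $\pi:=\theta p$. This gives $(i)$--$(iv)$. All products, coproducts, and morphisms preserve dimension, so these properties pass to dimension $0$.
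\end{proof}

\begin{remark}
Foissy~\cite{Foi2} proved that a connected graded Hopf algebra over $\mathbb Q$ which is free and cofree is self-dual, and is determined up to isomorphism by its enumerating series. So $\msym\otimes\mathbb Q$ is self-dual, and its isomorphism type does not depend on our choices.
\end{remark}

\subsection{The two Hopf modules}

As $H$ is a dendriform Hopf algebra, the product $*$ splits into two halves $\prec_*$ and $\succ_*$. This gives two Hopf modules over $\CM$, namely $(\CM,*,\Delta)$ and $(\CM_+,\prec_*,\Delta_+)$. Each \emph{restricts} to a Hopf module over $\CY$, by acting through $\eta$ and coacting through $\phi$.

\begin{corollary}\label{cor:modules}
In dimension $0$, the restrictions of $(\CM,*,\Delta)$ and $(\CM_+,\prec_*,\Delta_+)$ are isomorphic to the Hopf modules $\msym$ and $\msym_+$ of~\cite{FLS}. Moreover, property $(iv)$ of Theorem~\ref{thm:main} may be exchanged for the identity
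\[
  \eta(a)\succ_*x\prec_*\eta(b)\ =\ a\succ x\prec b\qquad(a,b\in\CY,\ x\in\CM_+)\,.
\]
\end{corollary}

\begin{proof}
By $(iii)$, the restricted coactions are $\rho$ and $\rho_+$. Hopf modules with the same coaction have the same coinvariants, and so are isomorphic by the fundamental theorem.

For the last statement, let $j(\CY)$ act on $L$ by $\succ$ and $\prec$ instead. By~\eqref{eq:dendHopf}, $L$ is again a two-sided Hopf module. The free algebra $H$ on $U_0\oplus U_1$ is a free module over $j(\CY)$ on either side. So $H_+\simeq H\otimes(j(V)\oplus N')\otimes H$ is a free $\CY$-bimodule, and so is its summand $L$. Now choose $\theta$ by applying Lemma~\ref{lem:rigid} to this structure.
\end{proof}

\section{Obstructions and Positivity}\label{sec:positive}

We return to vertices and ask which further properties a Hopf algebra on $\msym$ can have.

\subsection{Two obstructions}

The products $*$ and $\cdot$ of Theorem~\ref{thm:main} differ only on $K\otimes K$. Some change there is unavoidable.

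\begin{theorem}\label{thm:noproduct}
Over any field $\Bbbk$, the algebra $(\msym\otimes\Bbbk,\,\cdot\,)$ has no bialgebra structure, graded or not.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K}, this algebra is $A\oplus(A\otimes W\otimes A)$, where $A\simeq\ysym\otimes\Bbbk$ and the second summand is an ideal of square zero. The enumerating series of $W$ is $(\eM-\eY)/\eY^2$ at $z=0$, which is $q^3+5q^4+\dotsb$. Choose linearly independent $x,y\in W$.

Suppose that $(\Delta,\varepsilon)$ is a bialgebra structure. Then $\varepsilon$ vanishes on the ideal of square zero. Define a linear map $d$ to $W$ by $d(A)=0$ and $d(a\otimes w\otimes b)=\varepsilon(a)\varepsilon(b)w$. It satisfies $d(uv)=\varepsilon(u)d(v)+d(u)\varepsilon(v)$. Using this, the counit axiom, and $\varepsilon(x)=\varepsilon(y)=0$, we find
\[
  0\ =\ (d\otimes d)\Delta(x\cdot y)\ =\ (d\otimes d)\bigl(\Delta(x)\cdot\Delta(y)\bigr)\ =\ x\otimes y+y\otimes x\,,
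\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:noF}
No graded bialgebra structure on $\msym\otimes\mathbb R$ for which $\phi$ is a morphism has nonnegative structure constants in the fundamental basis.
\end{theorem}

In particular, $\beta$ cannot be replaced by another surjection of vertices $\s_n\to\m_n$ lifting $\tau$ so as to make $\msym$ a quotient Hopf algebra of $\ssym$.

\begin{proof}
Suppose that $(*,\Delta)$ is such a structure. Write $F_1$ for the basis element of degree $1$, and let $F_1\otimes\delta(x)$ be the part of $\Delta(x)$ whose first factor has degree $1$. Then $\delta$ is a derivation with nonnegative coefficients. Under $\phi$ it becomes deletion of the first letter.

Let $t:=\tau(2143)$, and let $b$ be any bi-leveled tree with $\phi(b)=t$. The tree $\tau(52143)$ occurs in $F_t\cdot F_1$, and $c:=\beta(52143)$ is the only bi-leveled tree over it. Hence $F_c\leq F_b*F_1$ coefficientwise, and so
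\[
  \delta(F_c)\ \leq\ F_b+\delta(F_b)*F_1\,.
\]
The last term is nonnegative and maps to $\tau(F_{1324}+F_{1342}+F_{1432}+F_{4132})$, in which $F_t$ does not occur. On the other hand, $\delta(F_c)$ is nonnegative and maps to $F_t$. Thus $\delta(F_c)=F_b$. This cannot hold for both $b=\beta(2143)$ and $b=\beta(3142)$, which are distinct.
\end{proof}

\subsection{Positivity in the monomial basis}

For a permutation $w$, let $P_w$ be the poset on its positions in which $i$ lies below $j$ when $i<j$ and $w_i<w_j$.

\begin{theorem}\label{thm:monomial}
There are injections $\psi\colon\m_n\to\s_n$ of vertex sets such that the map
\[
  \pi'\colon\ssym\longrightarrow\msym\,,\qquad
  \pi'(M_w)\ :=\ \begin{cases}M_b&\text{if }w=\psi(b),\\ 0&\text{if $w$ is not in the image of $\psi$},\end{cases}
\]
makes $\msym$ a quotient Hopf algebra of $\ssym$, with $\phi\pi'=\tau$ and $(1\otimes\phi)\Delta=\rho$. Its coproduct is
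\[
  \Delta M_b\ =\ \sum_{\psi(b)=\psi(c)\bs\psi(d)}M_c\otimes M_d\,.
\]
The coefficient of $M_b$ in the product of $M_c$ and $M_d$ is the number of lower order ideals $I$ of $P_{\psi(b)}$ such that $\psi(b)$ has pattern $\psi(c)$ on $I$ and pattern $\psi(d)$ on the complement of $I$.
\end{theorem}

Call a set $\calF\ni\emptyset$ of permutations \emph{hereditary} if it is closed under $\bs$ and under deleting from $w$ a minimal or a maximal element of $P_w$. The first of our three lemmas rests on Foissy's description of $\ssym$ by plane posets~\cite{Foi3}. For sets defined by pattern avoidance, see also Fl{\o}ystad~\cite{Flo}.

\begin{lemma}\label{lem:hereditary}
The coefficient of $M_w$ in $M_u\cdot M_v$ is the number of lower order ideals $I$ of $P_w$ such that $w$ has pattern $u$ on $I$ and pattern $v$ on its complement. If $\calF$ is hereditary, then the $M_w$ with $w\notin\calF$ span a Hopf ideal of $\ssym$.
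\end{lemma}

\begin{proof}
In the dual bases, $M_w^*=\sum_{w'\leq w}F^*_{w'}$ is a sum over the increasing labelings $w'$ of $P_w$. The coproduct dual to shuffling separates the small labels of $w'$ from the large ones. Choosing $w'$ and such a separation amounts to choosing a lower order ideal together with increasing labelings of it and of its complement. This proves the first statement.

The patterns of $w\in\calF$ on a lower order ideal and on its complement lie in $\calF$, so the given span is an ideal. It is a coideal by Proposition~\ref{prop:known}$(i)$, since $\calF$ is closed under $\bs$. A graded bi-ideal of a connected Hopf algebra is a Hopf ideal.
\end{proof}

We need a hereditary set of the right size. Recall that the \emph{inflation} $w[a_1,\dotsc,a_k]$ replaces the $i$th letter of $w$ by a block of consecutive values with pattern $a_i$. A \emph{bridge} of the first or second kind, with \emph{rung} $r$, is a permutation
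\[
  25314\,[\,u_1{\oplus}1,\ u_2,\ r,\ u_3,\ 1{\oplus}u_4\,]
  \qquad\text{or}\qquad
  41352\,[\,u_3,\ u_1{\oplus}1,\ r,\ 1{\oplus}u_4,\ u_2\,]\,,
\]
where $r,u_2,u_3$ are nonempty. The permutations $25314$ and $41352$ are simple. Hence a bridge is indecomposable under both $\bs$ and $\oplus$, and it determines its kind and its blocks~\cite{AA}.

Given sets $\mathcal R_1,\mathcal R_2$ of nonempty permutations, let $\calF$ be the smallest set that contains $\emptyset$ and is closed under forming $u\bs v$, forming $u\oplus1\oplus v$, and forming from $u_1,\dotsc,u_4$ a bridge of the $i$th kind with rung in $\mathcal R_i$. Let $\eF$ be the enumerating series of $\calF$, and $\sigma$ the sum of those of $\mathcal R_1$ and $\mathcal R_2$.

\begin{lemma}\label{lem:bridges}
Suppose that $\mathcal R_1,\mathcal R_2\subset\calF$. Then $\calF$ is hereditary and contains all $132$-avoiding permutations, and
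\begin{equation}\label{eq:F}
  \frac{\eF}{1+q\eF}\ =\ 1+\frac{(\eF-1)^2}{\eF}+q^2\,\eF^2(\eF-1)^2\,\sigma\,.
\end{equation}
\end{lemma}

\begin{proof}
A nonempty $132$-avoiding permutation is $(u\oplus1)\bs v$ with $u,v$ avoiding $132$, so it lies in $\calF$ by induction.

We prove closure under deletion by induction on length. This is clear for $u\bs v$ and $u\oplus1\oplus v$. In a bridge, the minimal elements lie in the blocks $u_1\oplus1$ and $u_3$, and the maximal elements lie in $1\oplus u_4$ and $u_2$. No deletion affects the rung. If the affected block has another element, then the result is a bridge with the same rung, and lies in $\calF$ by induction. Otherwise the block disappears. Writing $u\sqcup v$ for one of $u\bs v$ and $v\bs u$, the four possible results are
\begin{align*}
 &u_2\sqcup\bigl((r\sqcup u_3)\oplus1\oplus u_4\bigr)\,,&
 &u_1\oplus1\oplus\bigl(u_2\sqcup(r\oplus1\oplus u_4)\bigr)\,,\\
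 &u_3\sqcup\bigl(u_1\oplus1\oplus(r\sqcup u_2)\bigr)\,,&
 &\bigl(u_3\sqcup(u_1\oplus1\oplus r)\bigr)\oplus1\oplus u_4\,.
\end{align*}
These lie in $\calF$ because $r$ does. Thus $\calF$ is hereditary.

In particular, $\calF$ is a free monoid under $\bs$, so its elements with at least two factors are counted by $(\eF-1)^2/\eF$. Call a permutation \emph{large} if it is $\oplus$-indecomposable and has length at least two. The large elements of $\calF$ are those just counted, together with the bridges formed in the definition of $\calF$. So the right side $E$ of~\eqref{eq:F} counts the elements that are empty or large. By the definition of $\calF$, its elements are exactly the $\oplus$-sums of copies of $1$ and large elements of $\calF$ in which no two large summands are adjacent. Hence $\eF=E/(1-qE)$, which is~\eqref{eq:F}.
\end{proof}

From now on $z=0$, so that~\eqref{eq:xm} reads $x=q+x^2$ and $m=x+m^2$.

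\begin{lemma}\label{lem:sigma}
Equation~\eqref{eq:F} holds with $\eF=\eM$ for an integer series $\sigma$ with $0\leq\sigma\leq2m$.
\end{lemma}

\begin{proof}
We have $q=m(1-m)(1-m+m^2)$, so $q\eM=m(1-m)(1+m^3)$ and $q\eM(1+m+m^2)=m-m^7$. Therefore
\[
  \frac{\eM}{1+q\eM}-1-\frac{m^2}{\eM}\ =\ \frac{m-q\eM(1+m+m^2)}{\eM(1+q\eM)}\ =\ \frac{m^7}{\eM(1+q\eM)}\,.
\]
Dividing by $q^2\eM^2m^2$ gives $\sigma=m^3/\bigl((1-y_1)(1-y_2)\bigr)$, where
\[
  1-y_1:=(1-m^2)(1+m^3)\,,\qquad 1-y_2:=(1+m^3)(1-m)(1+q\eM)\,.
\]
Using $x=m-m^2$, we find that $y_1=xm+m^5$ and that $(1-m)(1+q\eM)=1-y$ with $y:=m^2+xm-x^2m^2$. Thus $y_2=2xm-x^2m^2+ym^3$. Since $x^2\leq x$ and $m^2\leq m$, we have $0\leq y\leq m^2+xm$ and $0\leq y_2\leq2xm+xm^4+m^5$. Hence
\begin{equation}\label{eq:sigma}
  0\ \leq\ \sigma\ \leq\ \frac{m^3}{(1-xm-m^5)(1-2xm-xm^4-m^5)}\,.
\end{equation}

As $x\geq0$, an inequality between series in $x$ implies the same inequality between series in $q$. By Lagrange inversion, $[x^n]\,m^k=\frac kn\binom{2n-k-1}{n-1}$ for $n\geq k\geq1$. So for $n\geq k$, and for $n\geq4$, respectively,
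\[
  \frac{[x^n]\,m^k}{[x^n]\,m}=k\prod_{i=1}^{k-1}\frac{n-i}{2n-1-i}\leq\frac{k}{2^{k-1}}\,,
  \qquad
  \frac{[x^n]\,xm^4}{[x^n]\,m^4}=\frac{n(n-4)}{(2n-5)(2n-6)}\leq\frac3{10}\,.
\]
The last inequality is equivalent to $n^2-13n+45\geq0$, which always holds. Thus $m^k\leq k2^{1-k}m$, and $x^im^k\leq(3/10)^im^k$ whenever $k\geq4$.

When the right side of~\eqref{eq:sigma} is expanded in $x$ and $m$, every monomial involving $x$ is divisible by $m^4$. So $\sigma\leq h(m)$, where
\[
  h(u)\ :=\ \frac{u^3}{\bigl(1-\frac3{10}u-u^5\bigr)\bigl(1-\frac35u-\frac3{10}u^4-u^5\bigr)}\ =\ \sum_kh_ku^k\,.
\]
The $h_k$ are nonnegative, and the radius of convergence exceeds $1/2$. It follows that $\sigma\leq\sum_kh_kk2^{1-k}\,m=h'(\tfrac12)\,m$. Finally,
\[
  h'(\tfrac12)\ =\ \frac{400}{1703}\Bigl(6+\frac{98}{131}+\frac{85}{52}\Bigr)\ <\ 0.235\cdot8.39\ <\ 2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
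Let $\sigma=\sum\sigma_nq^n=q^3+6q^4+33q^5+\dotsb$ be the series of Lemma~\ref{lem:sigma}, and let $A_n$ be the number of vertices of $\m_n$. We choose rungs by induction on their length. Suppose that $\sigma_k$ rungs of length $k$ have been chosen from $\calF$ for each $k<n$. The elements of $\calF$ of length at most $n$ do not depend on later choices. Equation~\eqref{eq:F} determines their numbers from these $\sigma_k$, so $\calF$ has $A_n$ elements of length $n$. As $0\leq\sigma_n\leq2A_n$, we can choose two sets of these elements, of total size $\sigma_n$, as the rungs of length $n$. This produces a hereditary set $\calF$ with $\eF=\eM$.

Every element of $\calF$ is uniquely $u\bs\Max(t)$, where $u\in\calF$ is empty or has a $132$-pattern in its last $\bs$-indecomposable factor. These $u$ are counted by $\eM/\eY$, as are the elements of $\mathcal B'$. Choose a degree-preserving bijection $\psi$ from $\mathcal B'$ to the set of these $u$. Extend it by $\psi(b\bs t):=\psi(b)\bs\Max(t)$ to a bijection from bi-leveled trees to $\calF$.

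By Lemma~\ref{lem:hereditary} and Proposition~\ref{prop:known}$(i)$, the kernel of $\pi'$ is a Hopf ideal and the quotient has the stated structure constants. Applying the counit to the first tensor factor in Proposition~\ref{prop:known}$(ii)$ shows that, for $b\in\mathcal B'$, $\phi(M_{b\bs t})$ is $M_t$ if $b=\emptyset$ and is $0$ otherwise. Hence $\phi\pi'=\tau$. Lastly,
\[
  (1\otimes\phi)\Delta M_{b\bs t}\ =\sum_{\psi(b)\bs\Max(t)=u\bs v}\pi'(M_u)\otimes\tau(M_v)
  \ =\ \sum_{t=t'\bs t''}M_{b\bs t'}\otimes M_{t''}\ =\ \rho(M_{b\bs t})\,,
\]
because $v$ avoids $132$ exactly when it is a suffix of $\Max(t)$.
\end{proof}

\begin{remark}
No single structure satisfies both Theorem~\ref{thm:main} and Theorem~\ref{thm:monomial}. Property $(iv)$ forces $x*F_1=x\cdot F_1$. Take $x=M_{\beta(123)}=\beta(F_{123}-F_{213}-F_{132}+F_{321})$. The permutations $w$ with $\beta(w)\leq\beta(2143)$ are $1234$, $1243$, $2134$, $2143$, and $1342$. So the coefficient of $M_{\beta(2143)}$ in $x\cdot F_1$ is $2-2-1=-1$.
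\end{remark}

\end{document}
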